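\documentclass[runningheads,orivec]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\tuple}{\vec}
\newcommand{\M}{\mathfrak M}
\newcommand{\N}{\mathfrak N}
\newcommand{\Nat}{\mathbb N}
\newcommand{\FO}{\mathbf{FO}}
\newcommand{\D}{\mathbf D}
\newcommand{\E}{\mathbf E}
\newcommand{\DD}{\mathcal D}
\newcommand{\NE}{\mathbf{NE}}
\newcommand{\Fld}{\mathtt{Fld}}
\newcommand{\con}[1]{{=}(#1)}

\spnewtheorem{thm}{Theorem}[section]{\bfseries}{\itshape}
\spnewtheorem{propo}[thm]{Proposition}{\bfseries}{\itshape}
\spnewtheorem{coro}[thm]{Corollary}{\bfseries}{\itshape}
\spnewtheorem{lem}[thm]{Lemma}{\bfseries}{\itshape}
\spnewtheorem{defin}[thm]{Definition}{\bfseries}{\itshape}

\begin{document}
\title{A Pigeonhole Proof of the Characterization of Strongly First Order Disjunctive Embedded Dependencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
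\titlerunning{A Pigeonhole Proof for Strongly First Order DEDs}
\institute{}
\maketitle

\begin{abstract}
In Team Semantics, a dependency is strongly first order if adding it to First Order Logic as an atom makes no new class of models definable. Galliani proved that a domain-independent Disjunctive Embedded Dependency has this property exactly when it can be defined from constancy atoms, nonemptiness atoms and global disjunction.

We give a short, self-contained proof of this theorem. It applies the compactness and L\"owenheim--Skolem theorems to one fixed sentence, in which the dependency occurs once and which asks for a placement of pigeons into holes. We also show by an example that the theorem fails if the dependency may contain inequalities.
\keywords{Team Semantics \and Dependency Atoms \and Preservation Theorems}
\end{abstract}

\section{Introduction}
Team Semantics \cite{hodges97} evaluates a formula on a set of assignments, and so makes room for atoms that relate different assignments to each other. The effect of such an atom on First Order Logic ($\FO$) varies widely. Functional dependence gives the power of Existential Second Order Logic \cite{vaananen07}, and inclusion gives that of positive Greatest Fixpoint Logic \cite{gallhella13}. Constancy and nonemptiness give nothing new at the level of sentences \cite{galliani12,galliani2015upwards}. Dependencies of this last kind are called \emph{strongly first order}.

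Galliani characterized the strongly first order, domain-independent dependencies in the downwards closed case \cite{galliani2019characterizing}, in the union-closed case \cite{galliani2022strongly}, and then among the \emph{Disjunctive Embedded Dependencies} (DEDs) of Database Theory \cite{galliani2025}. For DEDs, they are the finite disjunctions of so-called U-sentences, or equivalently the ones definable from constancy, nonemptiness and global disjunction. The hard part is to obtain the U-sentences. For this, \cite{galliani2025} constructs elementary chains, embeds one model in a saturated extension of another, and extracts from a minimal counterexample a configuration that can encode parity. An Ehrenfeucht--Fra\"iss\'e game then shows that the encoding is not first order.

The present work proves the same theorem without any of these steps. We use a single sentence $\Phi$, which says that the elements of the model can be placed into holes so that a relation determined by the placement satisfies the dependency. If $\Phi$ is first order, compactness shows that certain ``limit'' tuples can be added to a relation without breaking the dependency, provided that they share no new elements. The pigeonhole principle removes this proviso: uncountably many pigeons must collide in countably many holes, while those of a countable elementary substructure need not. The method of diagrams then produces the U-sentences.

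Some ingredients come from earlier work. Lemma~\ref{lem:violation}, and its use to collapse disjoint copies of a relation, adapt \cite[Proposition 2.18 and Corollary 2.19]{galliani2025}. Lemma~\ref{lem:core} is a version for finite relations of the chain argument in \cite[Lemma 1]{galliani2022strongly} and \cite[Proposition 3.1]{galliani2025}. The two easy implications of the theorem also follow Galliani. Using injections to escape $\FO$ is an old idea, found in Ehrenfeucht's observation on branching quantifiers (see \cite{henkin61}). What is new is the pigeonhole construction of Proposition~\ref{prop:limits} and the direct route to it through finite relations.

\section{Preliminaries}
\subsection*{Notation}
Models $\M,\N$ have nonempty domains $M,N$, and ``countable'' includes ``finite''. Maps act on tuples entrywise and on relations tuplewise. We write $\Fld(R)$ for the set of elements that occur in a relation $R$. Two $k$-tuples have the same \emph{identity type over} a set $C$ if they satisfy the same equalities of the forms $y_i=y_j$ and $y_i=c$ with $c\in C$. When $C$ is finite, such a type is described by a quantifier-free formula with parameters in $C$.

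\subsection*{Team Semantics}
A \emph{team} $X$ over $\M$ is a set of assignments with a common finite domain of variables. We put $X(\tuple v)=\{s(\tuple v):s\in X\}$ and $X[M/v]=\{s[m/v]:s\in X,\ m\in M\}$. Formulas are in negation normal form, and the semantics is the usual lax one.

\begin{defin}[Team Semantics]
The relation $\M\models_X\phi$ holds for
\begin{itemize}
\item a first order literal $\phi$, if every $s\in X$ satisfies it;
\item $\phi=\psi_1\wedge\psi_2$, if $X$ satisfies both $\psi_1$ and $\psi_2$;
\item $\phi=\psi_1\vee\psi_2$, if $X=X_1\cup X_2$ with $X_i$ satisfying $\psi_i$;
\item $\phi=\forall v\,\psi$, if $X[M/v]$ satisfies $\psi$;
\item $\phi=\exists v\,\psi$, if $\psi$ is satisfied by some $Y\subseteq X[M/v]$ that contains at least one assignment $s[m/v]$ for each $s\in X$.
\end{itemize}
A sentence is true if it is satisfied by $\{\varepsilon\}$, where $\varepsilon$ is the empty assignment.
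\end{defin}
An immediate induction shows that a team satisfies a first order formula just when each of its assignments does so in the Tarskian sense \cite[Corollary 3.32]{vaananen07}.

\begin{defin}[Dependencies]
A $k$-ary \emph{dependency} is an isomorphism-closed class $\D$ of models $(M,R)$ with $R\subseteq M^k$. The logic $\FO(\D)$ has additional atoms $\D\tuple v$, where $\M\models_X\D\tuple v$ means $(M,X(\tuple v))\in\D$. For a family $\DD$ of dependencies, $\FO(\DD)$ is defined in the same way. We call $\D$ \emph{domain-independent} if, for each $R$, whether $(M,R)\in\D$ does not depend on the choice of $M\supseteq\Fld(R)$.
\end{defin}
For domain-independent $\D$ we simply write $R\in\D$. This property of $R$ is unaffected by applying a map that is injective on $\Fld(R)$.

The \emph{constancy} atom $\con{\tuple v}$ states that $|X(\tuple v)|\le1$, and the \emph{nonemptiness} atom $\NE(\tuple v)$ states that $X\neq\emptyset$. A team satisfies the \emph{global disjunction} $\psi_1\sqcup\psi_2$ if it satisfies $\psi_1$ or satisfies $\psi_2$. A dependency $\D$ is \emph{definable} in a logic if, for a tuple $\tuple y$ of distinct variables, some formula $\phi(\tuple y)$ of that logic over the empty signature holds in exactly the same models and teams as $\D\tuple y$.

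\subsection*{Strongly First Order Dependencies}
A dependency $\D$ is \emph{strongly first order} if each sentence of $\FO(\D)$ has a first order equivalent, and likewise for families. The next fact follows from \cite[Theorem 21]{galliani2015upwards} and \cite[Proposition 14]{galliani2019nonjumping}. We include a proof for completeness.

\begin{propo}\label{prop:safe}
Each sentence of $\FO(\con{\cdot},\NE,\sqcup)$ has a first order equivalent.
\end{propo}
\begin{proof}
Let $\alpha$ and $\tuple\beta=\beta_1,\dots,\beta_n$ be first order formulas, possibly containing fresh variables $\tuple x$ as parameters. Write $[\alpha;\tuple\beta]$ for the following condition on a team: for some value of $\tuple x$, all assignments satisfy $\alpha$ and each $\beta_j$ is satisfied by some assignment. Replacing $\beta_j$ with $\alpha\wedge\beta_j$, we may always assume that $\beta_j$ entails $\alpha$.

We claim that every formula is equivalent to a finite global disjunction of such conditions. A literal $\lambda$ is $[\lambda;\,]$, the atom $\NE(\tuple v)$ is $[\top;\top]$, and $\con{\tuple v}$ is $[\tuple v=\tuple x;\,]$. The connectives and quantifiers distribute over $\sqcup$. Keeping the parameters of different conditions disjoint, we have
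\begin{align*}
[\alpha;\tuple\beta]\wedge[\alpha';\tuple\beta']&\equiv[\alpha\wedge\alpha';\tuple\beta,\tuple\beta'],
&\forall v[\alpha;\tuple\beta]&\equiv[\forall v\alpha;\exists v\beta_1,\dots,\exists v\beta_n],\\
[\alpha;\tuple\beta]\vee[\alpha';\tuple\beta']&\equiv[\alpha\vee\alpha';\tuple\beta,\tuple\beta'],
&\exists v[\alpha;\tuple\beta]&\equiv[\exists v\alpha;\exists v\beta_1,\dots,\exists v\beta_n].
\end{align*}
In the second row, the witnessing teams for the right-to-left direction consist of all available assignments that satisfy $\alpha$, respectively $\alpha'$. This proves the claim. On $\{\varepsilon\}$, the condition $[\alpha;\tuple\beta]$ is the first order sentence $\exists\tuple x(\alpha\wedge\bigwedge_j\beta_j)$. \qed
\end{proof}

\subsection*{Disjunctive Embedded Dependencies}
\begin{defin}[DEDs]
A \emph{DED} is a dependency $\D$ defined by a sentence $\D(R)$ of the form
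\begin{equation}\label{eq:ded}
\forall\tuple x\Bigl(\phi(\tuple x)\rightarrow\bigvee_i\exists\tuple y_i\,\psi_i(\tuple x,\tuple y_i)\Bigr),
\end{equation}
in which $\phi$ and the finitely many $\psi_i$ are conjunctions of $R$-atoms and equalities.
\end{defin}
We need one property of this form: a failure is caused by finitely many tuples, and persists as long as the relation can be mapped back onto the original one.

\begin{lem}\label{lem:violation}
Let $\D$ be a DED and let $(B,S)\notin\D$. There is a finite $G\subseteq S$ such that $(M,X)\notin\D$ whenever some maps $e:B\to M$ and $\pi:M\to B$ satisfy
\[
\pi\circ e=\mathrm{id}_B,\qquad e(G)\subseteq X,\qquad \pi(X)\subseteq S.
\]
In particular, $(B,X)\notin\D$ whenever $G\subseteq X\subseteq S$.
\end{lem}
\begin{proof}
Take a value $\tuple b$ of $\tuple x$ at which (\ref{eq:ded}) fails in $(B,S)$, and let $G$ consist of the tuples named by the $R$-atoms of $\phi(\tuple b)$. Then $(M,X)\models\phi(e(\tuple b))$. If $(M,X)\models\psi_i(e(\tuple b),\tuple m)$ for some $i$ and $\tuple m$, applying the homomorphism $\pi$ gives $(B,S)\models\psi_i(\tuple b,\pi(\tuple m))$, against the choice of $\tuple b$. \qed
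\end{proof}

\section{Strongly First Order DEDs}
\subsection*{Some Properties}
In this subsection $\D$ is a $k$-ary, domain-independent, strongly first order DED. Let $H$ be a unary and $W$ a $(k+2)$-ary relation symbol, and put
\[
\Phi:=\forall p\,\exists h\,\Bigl(Hh\wedge\forall\tuple y\,\bigl(\lnot Wph\tuple y\vee(Wph\tuple y\wedge\D\tuple y)\bigr)\Bigr).
\]
In a model $\M=(M,H,W)$, think of the elements of $M$ as pigeons and of those of $H$ as holes. A \emph{placement} is a set $Z\subseteq M\times H$ that gives each pigeon at least one hole. Write
\[
W_{p,h}=\{\tuple m:(p,h,\tuple m)\in W\},\qquad W_Z=\bigcup_{(p,h)\in Z}W_{p,h}.
\]
The teams that can result from $\forall p\exists h$ and satisfy $Hh$ are precisely the placements. After $\forall\tuple y$ the split at the disjunction is forced, and on its right side $\tuple y$ ranges over $W_Z$. Hence
\begin{equation}\label{eq:phi}
\M\models\Phi\quad\Longleftrightarrow\quad W_Z\in\D\text{ for some placement }Z.
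\end{equation}
Since $\D$ is strongly first order, we may treat $\Phi$ as a first order sentence. We do so twice, first with the compactness theorem.

\begin{lem}\label{lem:core}
Every countable $R\in\D$ has a finite subset $F$ such that all finite $X$ with $F\subseteq X\subseteq R$ belong to $\D$.
\end{lem}
\begin{proof}
Otherwise each finite subset of $R$ extends to a finite subset of $R$ outside $\D$. So $R$ is the union of a chain $X_0\subseteq X_1\subseteq\cdots$ of finite relations outside $\D$. Let $M=\Fld(R)\cup\Nat$ and $\M_n=(M,\{0,\dots,n\},W)$, where $W_{p,h}=X_h$ for all $p\in M$ and $h\in\Nat$. For any placement $Z$ in $\M_n$ we have $W_Z=X_h$, where $h$ is the largest hole used. Thus $\M_n\models\lnot\Phi$.

Name the elements of $M$ by constants. Consider the theory consisting of $\lnot\Phi$, the inequalities between distinct constants and, for each $h\in\Nat$, the sentence
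\[
Hh\wedge\forall p\,\forall\tuple y\,\Bigl(Wph\tuple y\leftrightarrow\bigvee_{\tuple r\in X_h}\tuple y=\tuple r\Bigr).
\]
Each finite part holds in some $\M_n$, so the theory has a model $\N$, and we may assume $N\supseteq M$. But in $\N$ the placement $Z=N\times\Nat$ gives $W_Z=R\in\D$. So $\N\models\Phi$, a contradiction. \qed
\end{proof}

\begin{defin}[Limits]
Let $R\subseteq A^k$. A $k$-tuple $\tuple b$, whose entries may lie outside $A$, is a \emph{limit} of $(A,R)$ if for each finite $C\subseteq A$ some tuple of $R$ has the same identity type over $C$ as $\tuple b$. A set of tuples is \emph{scattered} if no two of its members share an element outside $A$.
\end{defin}
For example, if $R$ is an infinite matching and $b,c,d$ are distinct elements outside $A$, then $(b,c)$ and $(b,d)$ are limits, but together they are not scattered. Note that whether $\tuple b$ is a limit depends only on its identity type over $A$.

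\begin{lem}\label{lem:scattered}
If $(A,R)\in\D$ is countable and $L$ is a scattered set of limits of $(A,R)$, then $R\cup L\in\D$.
\end{lem}
\begin{proof}
Suppose not. Take $F\subseteq R$ from Lemma~\ref{lem:core} and $G\subseteq R\cup L$ from Lemma~\ref{lem:violation}. Then $Y=F\cup G$ is a finite relation outside $\D$ with $F\subseteq Y\subseteq R\cup L$. Among all such $Y$, choose one with $|Y\setminus R|$ least. By the choice of $F$, there is some $\tuple b\in Y\setminus R$.

Let $\tuple r\in R$ have the same identity type as $\tuple b$ over $C=A\cap\Fld(Y)$. The entries of $\tuple b$ outside $A$ occur in no other tuple of $Y$, since $L$ is scattered. The corresponding entries of $\tuple r$ lie in $A\setminus C$, so they do not occur in $Y$ at all. Renaming the former to the latter is therefore injective on $\Fld(Y)$, and it turns $Y$ into $(Y\setminus\{\tuple b\})\cup\{\tuple r\}$. This relation is again outside $\D$, contradicting minimality. \qed
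\end{proof}

The second use of $\Phi$ allows the limits to overlap in any way.

\begin{propo}\label{prop:limits}
Let $(A,R)\in\D$, let $B\supseteq A$ be countable, and let $R\subseteq S\subseteq B^k$. If every tuple of $S$ is a limit of $(A,R)$, then $S\in\D$.
\end{propo}
\begin{proof}
Suppose that $S\notin\D$, and take $G=\{\tuple b_1,\dots,\tuple b_t\}\subseteq S$ from Lemma~\ref{lem:violation}. Fix an uncountable set $M\supseteq A\cup\Nat$. A \emph{collision} is a tuple $q=(h,p_1,\dots,p_t)$ with $h\in\Nat$ and with $p_1,\dots,p_t$ distinct elements of $M$. There are at most $|M|$ collisions, so each can be given its own copy of $B$ inside $M$. That is, we can choose injections $e_q:B\to M$ that fix $A$ pointwise and whose images pairwise meet only in $A$. There is then one map $\pi:M\to B$ with $\pi\circ e_q=\mathrm{id}_B$ for all $q$. Define $\M=(M,\Nat,W)$ by
\[
W_{p,h}=R\cup\{e_q(\tuple b_i): q=(h,p_1,\dots,p_t)\text{ is a collision and }p_i=p\}.
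\]
Thus the $i$-th pigeon of a collision, when put in the hole of that collision, contributes the $i$-th tuple of the corresponding copy of $G$.

\emph{$\Phi$ is false in $\M$.} Let $Z$ be a placement. As $M$ is uncountable, some hole $h$ receives infinitely many pigeons. Any $t$ of them form with $h$ a collision $q$ such that $e_q(G)\subseteq W_Z$. Also $\pi(W_Z)\subseteq R\cup G\subseteq S$. So $W_Z\notin\D$ by Lemma~\ref{lem:violation}.

\emph{$\Phi$ is true in an elementary substructure of $\M$.} By L\"owenheim--Skolem, there is a countable $\N\preceq\M$ with $A\cup\Nat\subseteq N$. Let $Z$ be the graph of an injection $N\to\Nat$. No two pigeons share a hole, so for each collision $q$ at most one of the tuples $e_q(\tuple b_i)$ is contributed. Hence, computed in $\N$, the relation $W_Z$ has the form $R\cup L$ with $L$ scattered. Each $e_q(\tuple b_i)$ has the same identity type over $A$ as $\tuple b_i$, so it is a limit. By Lemma~\ref{lem:scattered}, $W_Z\in\D$.

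These two facts are incompatible, because $\Phi$ is first order. \qed
\end{proof}

\subsection*{The Characterization}
\begin{defin}[U-sentences \cite{galliani2022strongly}]
A \emph{U-sentence} over $\{R\}$ is a sentence
\[
\exists\tuple x\,\bigl(\eta(\tuple x)\wedge\forall\tuple y\,(R\tuple y\rightarrow\theta(\tuple x,\tuple y))\bigr),
\]
where the variables $\tuple x\tuple y$ are distinct, $\eta$ is a conjunction of $R$-atoms, equalities and inequalities, and $\theta$ is a first order formula over the empty signature.
\end{defin}

\begin{thm}[Galliani \cite{galliani2025}]\label{thm:main}
For a domain-independent DED $\D$, these conditions are equivalent:
\begin{enumerate}
\item $\D$ is strongly first order;
\item $\D(R)$ is equivalent to a finite disjunction of U-sentences;
\item $\D$ is definable in $\FO(\con{\cdot},\NE,\sqcup)$.
\end{enumerate}
\end{thm}
\begin{proof}
\textbf{1 $\Rightarrow$ 2.} Let $(A,R)\in\D$ be countable, and name the elements of $A$ by constants. Let $T$ consist of all sentences true in $(A,R)$ that have one of the forms
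\[
a\neq a',\qquad R\tuple a,\qquad\forall\tuple y\,(R\tuple y\rightarrow\theta(\tuple a,\tuple y)),
\]
with $\theta$ over the empty signature. In a countable model $(B,S)$ of $T$ we may assume $A\subseteq B$, and then $R\subseteq S$. Every $\tuple b\in S$ is a limit of $(A,R)$. Indeed, if its identity type $\tau(\tuple y)$ over a finite $C\subseteq A$ were realized by no tuple of $R$, then $T$ would contain $\forall\tuple y(R\tuple y\rightarrow\lnot\tau(\tuple y))$, which $\tuple b$ violates. So $S\in\D$ by Proposition~\ref{prop:limits}.

As $T$ is countable, L\"owenheim--Skolem gives $T\models\D(R)$, and by compactness a finite part of $T$ entails $\D(R)$. Merge the universal sentences of this part into one, take the conjunction, and replace the constants by existentially quantified variables. The result is a U-sentence that holds in $(A,R)$ and entails $\D(R)$.

Now let $\Gamma$ be the set of all U-sentences that entail $\D(R)$. We have shown that $\{\D(R)\}\cup\{\lnot\gamma:\gamma\in\Gamma\}$ has no countable model, so it has no model. By compactness, $\D(R)$ entails a finite disjunction of members of $\Gamma$, and is therefore equivalent to it.

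\smallskip\noindent\textbf{2 $\Rightarrow$ 3.} For a U-sentence $\gamma$ with parts $\eta$ and $\theta$, put
\[
\gamma'(\tuple y):=\exists\tuple x\,\bigl(\con{\tuple x}\wedge\eta'\wedge\theta(\tuple x,\tuple y)\bigr),
\]
where $\eta'$ results from $\eta$ by replacing each atom $R\tuple z$ with $\tuple z=\tuple z\vee(\NE(\tuple y)\wedge\tuple z=\tuple y)$. On a nonempty team $X$, the constancy atom fixes one value for $\tuple x$. Each replaced atom then says that the value of $\tuple z$ lies in $X(\tuple y)$, and $\theta$ must hold of all tuples of $X(\tuple y)$. So $\M\models_X\gamma'$ if and only if $(M,X(\tuple y))\models\gamma$.

Let $\D(R)$ be equivalent to $\gamma_1\vee\dots\vee\gamma_n$. We may assume $n\geq1$ by adding a contradictory U-sentence. If $\emptyset\notin\D$, then $\NE(\tuple y)\wedge(\gamma_1'\sqcup\dots\sqcup\gamma_n')$ defines $\D$. If $\emptyset\in\D$, take the global disjunction of this formula with $y_1\neq y_1$, which holds of the empty team alone.

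\smallskip\noindent\textbf{3 $\Rightarrow$ 1.} Let $\phi(\tuple y)$ define $\D$. In a sentence of $\FO(\D)$, replace every atom $\D\tuple w$ with the equivalent formula $\exists\tuple y(\tuple y=\tuple w\wedge\phi(\tuple y))$, using fresh variables, and apply Proposition~\ref{prop:safe}. \qed
\end{proof}

\begin{coro}[Galliani \cite{galliani2025}]
A family of domain-independent DEDs is strongly first order exactly when each of its members is.
\end{coro}
\begin{proof}
Necessity is clear. For sufficiency, each member satisfies condition 3, and the replacement in the last part of the proof above can be made for all of them at once. \qed
\end{proof}

\subsection*{The Role of Inequalities}
The proof of Theorem~\ref{thm:main} is complete, and does not depend on what follows. It used the form of (\ref{eq:ded}) only through Lemma~\ref{lem:violation}, which can fail in the class DED$^{\neq}$ obtained by allowing inequalities in $\phi$ and the $\psi_i$. Extending the characterization to that class is proposed in \cite{galliani2025}. We show that the statement itself would have to change.

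Call $a$ a \emph{branching point} of a binary relation if it has at least two successors. Let $\E$ say that the number of branching points is not exactly one. This is a domain-independent DED$^{\neq}$, defined by
\[
\forall xyz\,\bigl(Rxy\wedge Rxz\wedge y\neq z\rightarrow\exists x'y'z'(Rx'y'\wedge Rx'z'\wedge y'\neq z'\wedge x'\neq x)\bigr).
\]

\begin{propo}\label{prop:ineq}
$\E$ is strongly first order, but it is not equivalent to a finite disjunction of U-sentences.
\end{propo}
\begin{proof}
The relation $R=\{(2n,2n+1):n\in\Nat\}$ is in $\E$. Suppose that a U-sentence holds in $(\Nat,R)$ with witness $\tuple m$, and take $2n$ larger than all entries of $\tuple m$. Swapping $2n+1$ with $2n+3$ fixes $\tuple m$, so $\theta(\tuple m,2n,2n+3)$ holds. The U-sentence therefore remains true when $(2n,2n+3)$ is added to $R$, which creates exactly one branching point. Hence no U-sentence true in $(\Nat,R)$ entails $\E$.

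We show that a sentence $\phi$ of $\FO(\E)$ is first order by induction on its number of $\E$-atoms, for all signatures at once. As in the treatment of upwards closed atoms in \cite{galliani2015upwards}, let $\psi^\circ$ be $\psi$ with all $\E$-atoms replaced by $\top$. Attach a team $Y_\psi$ to each occurrence $\psi$ of a subformula, starting with $Y_\phi=\{\varepsilon\}$. For an immediate subformula $\chi$ of $\psi$, let $Y_\chi$ consist of the assignments that satisfy $\chi^\circ$ and lie in $Y_\psi$, or in $Y_\psi[M/v]$ if $\psi$ begins with a quantifier on $v$. These teams are first order definable, uniformly in the model. Induction along the syntax tree gives two facts.
\begin{itemize}
\item[(a)] If $\phi^\circ$ is true, the teams $Y_\psi$ obey all semantic rules except possibly those for the $\E$-atoms.
\item[(b)] In any choice of teams witnessing the truth of $\phi$, the team at $\psi$ satisfies $\psi^\circ$ and is contained in $Y_\psi$. This remains so if an $\E$-atom of $\phi$ is replaced with a first order formula.
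\end{itemize}
Let $U_j=Y_\psi(x_jy_j)$, where $\psi=\E x_jy_j$ is the $j$-th $\E$-atom. If every $U_j$ has at least two branching points, then by (a) and (b) $\phi$ is true just when $\phi^\circ$ is.

Otherwise, for some $j$ and $a$, the relation $U_j$ has no branching point other than $a$. A subset of $U_j$ is then in $\E$ just when, for some $b$, all its pairs $(x,y)$ satisfy $x\neq a\vee y=b$. Let $\phi_j(a,b)$ be $\phi$ with the $j$-th atom replaced by $x_j\neq a\vee y_j=b$, where $a$ and $b$ are new constants. By (b), $\phi$ is true just when $\phi_j(a,b)$ is true for some $b$. By the induction hypothesis, $\phi_j(a,b)$ has a first order equivalent. Since the case distinction is also first order, so is $\phi$. \qed
\end{proof}

\section{Conclusions and Further Work}
We have derived the characterization of strongly first order domain-independent DEDs from compactness, the downward L\"owenheim--Skolem theorem and the pigeonhole principle. The proof also shows that a single sentence decides the matter: such a DED is strongly first order as soon as $\Phi$ has a first order equivalent.

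Proposition~\ref{prop:ineq} shows that U-sentences do not suffice once inequalities are allowed. Finding the right characterization for DED$^{\neq}$ remains open. Lemma~\ref{lem:core} may be of use there, since it holds for every strongly first order domain-independent dependency.

\end{document}
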